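\documentclass{amsart}
\usepackage{amssymb}
\usepackage{hyperref}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\sA}{\mathcal{A}}
\newcommand{\sE}{\mathcal{E}}
\newcommand{\sL}{\mathcal{L}}
\newcommand{\sO}{\mathcal{O}}
\newcommand{\sQ}{\mathcal{Q}}
\newcommand{\J}{{\sf J}}
\newcommand{\wt}{\widetilde}
\DeclareMathOperator{\Exc}{Exc}
\DeclareMathOperator{\Diff}{Diff}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\reg}{reg}
\DeclareMathOperator{\sing}{sing}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{fact}[thm]{Fact}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newtheorem{notation}[thm]{Notation}
\newtheorem{example}[thm]{Example}
\numberwithin{equation}{thm}

\title[Extension theorems for jet differentials]{Extension theorems for jet
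differentials and Green--Griffiths vanishing on log canonical varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $(Z,\Delta)$ be a log canonical pair. We show that every jet differential
on the smooth locus, of arbitrary order and weight, extends to a log resolution
with at most logarithmic poles. The same holds for all natural sheaves that are
filtered by covariant tensors. Among pairs with reduced boundary and
$\Q$-Cartier log canonical divisor, this property characterizes the log
canonical ones.

As a consequence, reflexive jet differentials admit pull-back maps, and the
fundamental vanishing theorem for entire curves holds on the smooth locus of a
log canonical pair.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction and statement of main result}

\subsection{Introduction}

A jet differential of order $k$ on a complex manifold is a polynomial
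expression in the first $k$ derivatives of a holomorphic curve. Since the work
of Green and Griffiths \cite{GG80}, jet differentials have been a basic tool in
the study of hyperbolicity. Suppose that $Z$ is a singular variety, such as a
minimal model, and that $\sigma$ is a jet differential on its smooth locus. An
entire curve in the smooth locus may come arbitrarily close to the
singularities. Before $\sigma$ can be used, one therefore needs to know how it
grows there. If $\pi:\wt Z\to Z$ is a resolution, are the poles of
$\pi^*(\sigma)$ at worst logarithmic?

For alternating forms the question is well understood. Following work of van
Straten--Steenbrink \cite{vSS85} and Flenner \cite{Fle88}, Greb, Kebekus and
Kov\'acs \cite{GKK10} proved the extension theorem on log canonical pairs in
degrees $1$, $n-1$ and $n$. All degrees were settled in \cite{GKKP11}, and
Kebekus--Schnell \cite{KS21} treated rational singularities. See \cite{KRT26}
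for adapted $1$-forms. The Hodge theory behind these results is tied to the de
Rham complex. For more general tensors, extension holds on quotient
singularities and on pairs that are finitely dominated by snc pairs,
cf.~\cite{Miy84} and \cite[Sect.~3]{GKK10}. For log canonical surfaces, see
\cite{Lan01}.

This paper deals with differentials of higher order. We answer the question
affirmatively for jet differentials of every order, on log canonical pairs of
every dimension.

\subsection{Main results}

For an snc pair $(X,D)$, let $\sE_{k,m}(X,D)$ be the sheaf of logarithmic
Green--Griffiths jet differentials of order $k$ and weight $m$. Its definition
is recalled in Example~\ref{ex:GG}.

\begin{thm}[Extension theorem for jet differentials]\label{thm:main}
Let $(Z,\Delta)$ be a log canonical pair and $\pi:\wt Z\to Z$ a log resolution.
Set
$$
\wt D:=\pi_*^{-1}\lfloor\Delta\rfloor+\Exc(\pi).
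$$
Then $\pi_*\sE_{k,m}(\wt Z,\wt D)$ is reflexive for all $k,m\geq 1$.
\end{thm}

\begin{rem}
Equivalently, for every open set $U\subseteq Z$, every section of
$\sE_{k,m}(\wt Z,\wt D)$ over $\pi^{-1}(U)\setminus\Exc(\pi)$ extends to
$\pi^{-1}(U)$. Invariance under reparametrization can be tested on a dense open
set, so the same holds for the invariant jet differentials of \cite{Dem97}.
\end{rem}

\begin{rem}
The sheaf $\sE_{k,m}$ is filtered by sheaves of tensors, but extension
properties do not formally pass from the quotients of a filtration to the
filtered sheaf. The worst pole of $\sigma$ may occur in terms of lower order,
and these terms do not define a tensor on the smooth locus of $Z$. They define
one only along the exceptional divisor, and this is where our argument takes
place.
\end{rem}

We prove a more general statement, Theorem~\ref{thm:general}. It also covers
sheaves of principal parts, and it has a converse, Corollary~\ref{cor:converse}.
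The following application was the motivation for Theorem~\ref{thm:main}.

\begin{thm}[Green--Griffiths vanishing for log canonical pairs]\label{thm:vanishing}
Let $(Z,\Delta)$ be a projective log canonical pair with $\Delta$ reduced, let
$Z^\circ$ be its snc locus, and let $\sA$ be an ample invertible sheaf on $Z$.
If
$$
\sigma\in H^0\bigl(Z^\circ,\ \sE_{k,m}(Z^\circ,\Delta)\otimes\sA^{-1}\bigr),
$$
then every holomorphic map $f:\C\to Z^\circ\setminus\Delta$ satisfies the
differential equation $f^*(\sigma)=0$.
\end{thm}

\begin{rem}[Scope]
The results claimed here are those of higher order. We make no claim of novelty
for tensors of order one. We also fall short of the sharpest statement that one
might expect on klt spaces: we do not determine the optimal pole orders, and we
prove nothing about entire curves that pass through the singular locus.
Example~\ref{ex:toric} shows that poles can occur even if the link of the
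singularity is simply connected.
\end{rem}

\subsection{Outline of the paper}

Section~\ref{sec:notation} fixes notation and lists the results that we quote.
In Section~\ref{sec:bounded} we bound twisted tensors on pairs with semiample
anti-log canonical divisor, using the generic semipositivity theorem of
Campana--P\u{a}un \cite{CP19}. This bound takes the place of Hodge theory.

Section~\ref{sec:polar} shows that a pole of a jet differential along a
boundary component of a dlt pair produces such a twisted tensor. The local
computation is a version of the finite covering trick of \cite{GKK10}. In
Section~\ref{sec:proof} we prove Theorem~\ref{thm:main} by following a minimal
model program backwards. The idea of extending a differential over one step of
the program at a time is taken from \cite{GKKP11}; see also \cite{Gra15}.

Section~\ref{sec:examples} shows that the hypotheses and the conclusion are
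sharp. Section~\ref{sec:applications} constructs pull-back maps and proves
Theorem~\ref{thm:vanishing}.

\part{TOOLS}

\section{Notation and standard facts}\label{sec:notation}

\subsection{Pairs and resolutions}

Varieties are quasi-projective over $\C$. A \emph{pair} $(Z,\Delta)$ consists
of a normal variety and a $\Q$-divisor with coefficients in $[0,1]$. We follow
\cite{KM98} for the singularities of pairs. A \emph{log resolution} is a
projective birational morphism $\pi:\wt Z\to Z$ such that $\wt Z$ is smooth,
$\Exc(\pi)$ is a divisor, and $\Exc(\pi)\cup\supp\pi_*^{-1}\Delta$ has simple
normal crossings. We give $\Exc(\pi)$ its reduced structure.

If $D$ is a reduced divisor on a normal variety $Y$, then $(Y,D)_{\reg}$
denotes the largest open set where $(Y,D)$ is snc. Its complement
$(Y,D)_{\sing}$ has codimension at least two.

\subsection{Jet operations}

The proof uses only the following properties of jet differentials.

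\begin{defn}[Jet operation]\label{def:jetop}
A \emph{jet operation} in dimension $n$ is a rule $\J$ that assigns the
following data to every $n$-dimensional snc pair $(X,D)$ with $D$ reduced,
algebraic or analytic:
\begin{enumerate}
\item a locally free sheaf $\J(X,D)$ of finite rank,
\item a filtration by subbundles
$0=\J_0\subset\J_1\subset\dots\subset\J_s=\J(X,D)$,
\item for each $i$, an embedding of $\J_i/\J_{i-1}$ as a subbundle of
$\Omega^1_X(\log D)^{\otimes a_i}$, where $a_i\geq0$.
\end{enumerate}
These data are required to be compatible with analytification, and functorial
for \'etale maps $(X',f^{-1}D)\to(X,D)$.
\end{defn}

\begin{example}[Jet differentials, cf.~\cite{GG80,Nog86,DL01}]\label{ex:GG}
Choose coordinates with $D=\{x_1\cdots x_e=0\}$. Set $\xi_i:=\log x_i$ for
$i\leq e$ and $\xi_i:=x_i$ for $i>e$. Give the derivative $d^j\xi_i$ the weight
$j$. The sheaf $\sE_{k,m}(X,D)$ is locally free on the monomials of weight $m$
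in the $d^j\xi_i$, where $1\leq j\leq k$.

Under a change of coordinates, the vector $(d^j\xi_i)_i$ transforms like a
frame of $\Omega^1_X(\log D)$, up to a polynomial in derivatives of lower
order. Let $l_j$ be the degree of a monomial in the $j$-th derivatives.
Ordering the tuples $(l_k,\dots,l_1)$ lexicographically gives a filtration with
quotients
$$
\Sym^{l_1}\Omega^1_X(\log D)\otimes\dots\otimes\Sym^{l_k}\Omega^1_X(\log D),
\qquad l_1+2l_2+\dots+kl_k=m.
$$
Hence $\sE_{k,m}$ is a jet operation. Logarithmic jet differentials also pull
back under every morphism $f:(X',D')\to(X,D)$ of snc pairs with
$f^{-1}(D)\subseteq D'$.
\end{example}

\begin{example}
The sheaves of logarithmic principal parts of $\sO_X$ define jet operations, as
do all tensor, symmetric and exterior powers of $\Omega^1_X(\log D)$. Tensor
products of jet operations are again jet operations.
\end{example}

\begin{notation}[Polar divisor]
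Let $D$ be a reduced divisor on a normal variety $Y$. A \emph{rational
$\J$-form} on $(Y,D)$ is a rational section $\sigma$ of the locally free sheaf
$\J\bigl((Y,D)_{\reg}\bigr)$. Its \emph{polar divisor} is the smallest
effective Weil divisor $P$ on $Y$ such that $\sigma$ is a regular section of
$\J\otimes\sO(P)$ over $(Y,D)_{\reg}$. Thus $P=0$ means that $\sigma$ has at
most logarithmic poles along $D$, and no other poles.
\end{notation}

\subsection{Dlt pairs}

We need the local structure of a dlt pair in codimension two, and the existence
of one particular minimal model program.

\begin{fact}[Adjunction, {\cite[Ch.~16--17]{K92}}, {\cite[Ch.~4]{Kol13}}]\label{fact:dlt}
Let $(Y,\Delta_Y)$ be a $\Q$-factorial dlt pair of dimension $n$. Set
$D:=\lfloor\Delta_Y\rfloor$ and let $E$ be a component of $D$. Then $E$ is
normal, and $\Theta_E:=\Diff_E(\Delta_Y-E)$ defines a log canonical pair
$(E,\Theta_E)$ with
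$$
K_E+\Theta_E\sim_\Q (K_Y+\Delta_Y)|_E.
$$
For every prime divisor $Q\subset E$, one of the following holds near a general
point of $Q$.
\begin{enumerate}
\item The pair $(Y,D)$ is snc. If $Q$ lies on a second component of $D$, then
its coefficient in $\Theta_E$ is $1$.
\item The divisor $E$ is the only component of $D$ through $Q$. Analytically,
$(Y,E)$ is the quotient of $(\C^2\times\C^{n-2},\{x=0\})$ by a cyclic group of
order $\mu$ that acts by
$$
(x,y,z)\mapsto(\zeta^qx,\zeta y,z),\qquad\gcd(q,\mu)=1.
$$
Here $Q$ is the image of $\{x=y=0\}$. Its coefficient in $\Theta_E$ is at least
$1-\frac1\mu$.
\end{enumerate}
\end{fact}

\begin{fact}[Contraction of exceptional divisors, {\cite[Thm.~1.8]{Bir12}}]\label{fact:mmp}
Let $(Y_0,\Delta_0)$ be a $\Q$-factorial dlt pair, projective and birational
over a normal variety $Z$. Assume that $K_{Y_0}+\Delta_0$ is $\Q$-linearly
equivalent over $Z$ to an effective exceptional divisor. Then there is a finite
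sequence
$$
(Y_0,\Delta_0)\dashrightarrow(Y_1,\Delta_1)\dashrightarrow\cdots\dashrightarrow(Y_N,\Delta_N)
$$
of flips and divisorial contractions over $Z$, each negative for the log
canonical divisor, such that $K_{Y_N}+\Delta_N\sim_\Q0$ over $Z$. All pairs
$(Y_i,\Delta_i)$ are $\Q$-factorial, dlt and projective over $Z$.
\end{fact}

\subsection{Generic semipositivity}

Let $X$ be a smooth projective variety, and let $\Theta=\sum\theta_i\Theta_i$
be a $\Q$-divisor with snc support and coefficients in $[0,1]$. Let
$\gamma:X'\to X$ be a Kawamata cover adapted to $\Theta$. Choose local
coordinates $w_1,\dots,w_d$ on $X$ in which
$\Theta=\sum\theta_i\{w_i=0\}$, allowing $\theta_i=0$. The pull-backs of the
expressions $w_i^{-\theta_i}dw_i$ are single-valued on $X'$. They form a frame
of a locally free sheaf $\gamma^*\Omega^1(X,\Theta)$ with first Chern class
$\gamma^*(K_X+\Theta)$.

\begin{fact}[{\cite[Thm.~1.3]{CP19}}]\label{fact:CP}
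Assume that $K_X+\Theta$ is pseudo-effective, and let $\alpha$ be a movable
curve class on $X$. Then every torsion-free quotient $\sQ$ of a tensor power of
$\gamma^*\Omega^1(X,\Theta)$ satisfies $c_1(\sQ)\cdot\gamma^*\alpha\geq0$.
\end{fact}

\section{Twisted tensors on pairs with semiample anti-log canonical divisor}\label{sec:bounded}

It is convenient to describe orbifold tensors without reference to a cover.

\begin{defn}[Bounded tensor]\label{def:bounded}
Let $(F,\Theta)$ be a pair of dimension $d$ and $\sL$ an invertible sheaf on
$F$. A rational section $\tau$ of $(\Omega^1_F)^{\otimes c}\otimes\sL$ is
\emph{$\Theta$-bounded} if the following holds for every prime divisor
$Q\subset F$. Let $\theta\geq0$ be the coefficient of $Q$ in $\Theta$. Near a
general point of $Q$, trivialize $\sL$ and choose coordinates
$w,z_2,\dots,z_d$ with $Q=\{w=0\}$. Then the coefficients of $\tau$ with
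respect to the tensor monomials in
$$
w^{-\theta}dw,\ dz_2,\ \dots,\ dz_d
$$
are bounded in absolute value.
\end{defn}

\begin{rem}\label{rem:bounded}
Since $0\leq\theta\leq1$, the condition does not depend on the coordinates. It
is preserved under tensor products. It is also preserved when the coefficients
of $\Theta$ are increased.
\end{rem}

\begin{prop}\label{prop:bounded}
Let $(F,\Theta)$ be a projective log canonical pair of dimension $d\geq1$ such
that $-(K_F+\Theta)$ is semiample. Let $H$ be an ample divisor and $\sL$ an
invertible sheaf. If $(\Omega^1_F)^{\otimes c}\otimes\sL$ has a non-zero
$\Theta$-bounded section $\tau$ for some $c\geq0$, then
$$
c_1(\sL)\cdot H^{d-1}\geq0.
$$
\end{prop}

\begin{proof}
If $c=0$, then $\tau$ is a regular section of $\sL$ and there is nothing to
show. Assume that $c\geq1$.

For $b\geq2$ sufficiently divisible, add to $\Theta$ the $\frac1b$-th multiple
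of a general member of $|-b(K_F+\Theta)|$. The pair remains log canonical by
\cite[Lem.~5.17]{KM98}, and $\tau$ remains bounded by
Remark~\ref{rem:bounded}. We may therefore assume that $K_F+\Theta\sim_\Q0$.

Let $\rho:X\to F$ be a log resolution, and set
$$
\Theta_X:=\rho_*^{-1}\Theta+\Exc(\rho),\qquad\alpha:=(\rho^*H)^{d-1}.
$$
The class $\alpha$ is movable and has degree zero on every $\rho$-exceptional
divisor. Since $(F,\Theta)$ is log canonical, $K_X+\Theta_X$ is $\Q$-linearly
equivalent to an effective exceptional divisor. It is thus pseudo-effective,
and
\begin{equation}\label{eq:degzero}
(K_X+\Theta_X)\cdot\alpha=0.
\end{equation}

For $M\gg0$, the pull-back of $\tau$ is $\Theta_X$-bounded as a tensor with
values in $\sL_X:=\rho^*\sL\otimes\sO_X\bigl(M\cdot\Exc(\rho)\bigr)$. Let
$\gamma:X'\to X$ be an adapted cover. The coefficients of $\gamma^*\rho^*\tau$
in the natural frames are meromorphic functions that are bounded near the
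general point of every divisor. They are therefore regular, and we obtain an
injection
$$
\gamma^*\sL_X^{-1}\hookrightarrow\bigl(\gamma^*\Omega^1(X,\Theta_X)\bigr)^{\otimes c}.
$$
Let $\sQ$ be the quotient by the saturation of the image. By
\eqref{eq:degzero}, the sheaf on the right has degree zero on $\gamma^*\alpha$.
Using Fact~\ref{fact:CP}, we get
$$
c_1(\gamma^*\sL_X^{-1})\cdot\gamma^*\alpha\leq-c_1(\sQ)\cdot\gamma^*\alpha\leq0.
$$
Since $c_1(\sL_X)\cdot\alpha=c_1(\sL)\cdot H^{d-1}$, this is the assertion.
\end{proof}

\part{EXTENSION THEOREMS FOR LOG CANONICAL PAIRS}

\section{Leading terms along boundary divisors}\label{sec:polar}

We now attach a twisted tensor to a pole. The ambient space may be singular
along divisors in the boundary component $E$. The point of the next proposition
is that the singularities of the tensor along these divisors are controlled by
the different.

\begin{prop}[Leading term]\label{prop:leading}
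Let $(Y,\Delta_Y)$ be a $\Q$-factorial dlt pair, $D:=\lfloor\Delta_Y\rfloor$,
and let $g:Y\to W$ be a projective morphism. Let $\sigma$ be a rational
$\J$-form on $(Y,D)$ whose polar divisor $P$ is supported in $D$. Choose
$r\geq1$ such that $rP$ is Cartier.

Let $E$ be a component of $P$, and let $F$ be an irreducible component of a
general fiber of $h:=g|_E:E\to g(E)$. Assume that $\dim F\geq1$, and set
$\Theta:=\Theta_E|_F$. Then the following holds.
\begin{enumerate}
\item The pair $(F,\Theta)$ is projective and log canonical, and
$K_F+\Theta\sim_\Q(K_Y+\Delta_Y)|_F$.
\item For some $c\geq0$, the sheaf $(\Omega^1_F)^{\otimes c}\otimes\sO_Y(rP)|_F$
has a non-zero $\Theta$-bounded section.
\end{enumerate}
\end{prop}

\begin{proof}
The first assertion follows from Fact~\ref{fact:dlt} and
\cite[Lem.~5.17]{KM98}. We prove the second in four steps. Let $p>0$ be the
coefficient of $E$ in $P$.

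\subsubsection*{Step 1: Setup}

Let $Q_1,\dots,Q_t\subset E$ be the prime divisors that lie on a second
component of $D$ or in $(Y,D)_{\sing}$. Choose a smooth open set
$E^\circ\subseteq E$, with complement of codimension at least two, such that
\begin{itemize}
\item the $Q_i\cap E^\circ$ are smooth and pairwise disjoint,
\item Fact~\ref{fact:dlt} describes $(Y,D)$ at every point of
$Q_i\cap E^\circ$, and
\item at all other points of $E^\circ$, the variety $Y$ is smooth and $E$ is the
only component of $D$.
\end{itemize}
Since $F$ is general, it lies over a smooth point $b$ of $g(E)$. The
restrictions of $h$ to $E^\circ$ and to each $Q_i\cap E^\circ$ are smooth over a
neighborhood of $b$. The complement of $F^\circ:=F\cap E^\circ$ has codimension
at least two in $F$, and $F^\circ$ meets each $Q_i$ transversally. Write
$$
F':=F^\circ\cap(Y,D)_{\reg},\qquad D_F:=(D-E)|_{F'}.
$$
By the definition of $P$, the section $\sigma$ of $\J\otimes\sO(P)$ does not
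vanish identically along $E$. As $F$ is general, its restriction to $F'$ is not
zero.

\subsubsection*{Step 2: Construction of a tensor}

Let $i$ be the smallest index such that $\sigma|_{F'}$ is a section of
$\J_i\otimes\sO(P)|_{F'}$. Its image in the quotient $\J_i/\J_{i-1}$ gives a
non-zero section
$$
\sigma_1\in H^0\bigl(F',\ \Omega^1_Y(\log D)^{\otimes a_i}\otimes\sO(P)|_{F'}\bigr).
$$
The residue sequence along $E$ and the conormal sequence of $F$ in $E$ give a
filtration of $\Omega^1_Y(\log D)|_{F'}$ by subbundles. Its successive
quotients are
\begin{equation}\label{eq:three}
T_b^*g(E)\otimes_\C\sO_{F'},\qquad\Omega^1_{F'}(\log D_F),\qquad\sO_{F'}.
\end{equation}
Fix a basis of $T_b^*g(E)$. Then \eqref{eq:three} induces a filtration of
$\Omega^1_Y(\log D)^{\otimes a_i}|_{F'}$ by subbundles, all of whose quotients
are tensor powers of $\Omega^1_{F'}(\log D_F)$. Take the smallest step of this
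filtration that contains $\sigma_1$, and pass to the corresponding quotient. We
obtain a number $c_0\geq0$ and a non-zero section
$$
\tau_0\in H^0\bigl(F',\ \Omega^1_{F'}(\log D_F)^{\otimes c_0}\otimes\sO(P)|_{F'}\bigr).
$$
Set $c:=rc_0$ and $\tau:=\tau_0^{\otimes r}$. This is a non-zero rational
section of $(\Omega^1_F)^{\otimes c}\otimes\sO_Y(rP)|_F$.

The components of $D_F$ have coefficient one in $\Theta$. Therefore $\tau$
satisfies the condition of Definition~\ref{def:bounded} along every prime
divisor of $F$ that meets $F'$. It remains to consider a point of
$Q\cap F^\circ$, where $Q$ is one of the $Q_j$ that fall under case~(2) of
Fact~\ref{fact:dlt}.

\subsubsection*{Step 3: Passage to a local cover}

Let $u:V\to Y$ be the local quotient map of Fact~\ref{fact:dlt}(2) at this
point. Thus $V$ is smooth with coordinates $(x,y,z)$, and
$u^{-1}(D)=E_V:=\{x=0\}$. The map $u$ is \'etale away from $\{x=y=0\}$, which
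has codimension two. In particular,
$$
u^*\sO_Y(rP)=\sO_V(rp\cdot E_V).
$$
Away from $\{x=y=0\}$, the pull-back $u^*(\sigma)$ is a holomorphic section of
the locally free sheaf $\J(V,E_V)\otimes\sO_V(p\cdot E_V)$. By Hartogs'
theorem, it is holomorphic on all of $V$.

The restriction $E_V\to E$ is given by $(y,z)\mapsto(w,z)=(y^\mu,z)$, and
$Q=\{w=0\}$. It maps $\{y=0\}$ isomorphically onto $Q$. Since $h|_Q$ is smooth,
the composition $h\circ u|_{E_V}$ is smooth near the origin. Hence
$F_V:=u^{-1}(F)$ is smooth. As $F$ meets $Q$ transversally, we can choose a
subset $z'$ of the coordinates $z$ such that $(w,z')$ are coordinates on $F$.
Then $(y,z')$ are coordinates on $F_V$, and the map $F_V\to F$ is
\begin{equation}\label{eq:ram}
(y,z')\mapsto(y^\mu,z').
\end{equation}

\subsubsection*{Step 4: Boundedness along $Q$}

Both filtrations used in Step~2 exist on the whole of $F_V$ as filtrations by
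subbundles. For the first, this is Definition~\ref{def:jetop}. For the second,
it follows from the smoothness of $E_V$ and of $h\circ u|_{E_V}$. On the dense
open set $\{y\neq0\}\subset F_V$, where $u$ is \'etale, they are the pull-backs
of the filtrations on $F'$.

A holomorphic section that lies in a subbundle over a dense open set lies in it
everywhere. We can therefore apply the two projections of Step~2 to
$u^*(\sigma)|_{F_V}$ on all of $F_V$. It follows that $u^*(\tau_0)$ extends to
a holomorphic section of
$$
(\Omega^1_{F_V})^{\otimes c_0}\otimes\sO_V(p\cdot E_V)|_{F_V}.
$$
Consequently, $u^*(\tau)$ is a holomorphic section of
$(\Omega^1_{F_V})^{\otimes c}\otimes u^*\sO_Y(rP)|_{F_V}$. By \eqref{eq:ram},
we have
$$
dy=\tfrac1\mu\,w^{-(1-1/\mu)}\,dw.
$$
The coefficients of $\tau$ with respect to the tensor monomials in
$w^{-(1-1/\mu)}dw$ and $dz'$ are thus bounded. The coefficient of $Q\cap F$ in
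$\Theta$ is at least $1-\frac1\mu$. By Remark~\ref{rem:bounded}, the tensor
$\tau$ is $\Theta$-bounded.
\end{proof}

\section{Proof of Theorem~\ref*{thm:main}}\label{sec:proof}

In view of Example~\ref{ex:GG}, Theorem~\ref{thm:main} is a special case of the
following.

\begin{thm}[Extension theorem for jet operations]\label{thm:general}
In the setting of Theorem~\ref{thm:main}, let $\J$ be any jet operation in
dimension $\dim Z$. Then $\pi_*\J(\wt Z,\wt D)$ is reflexive.
\end{thm}

\subsection{Proof of Theorem~\ref*{thm:general}: Technical preparations}

We use the following standard form of the negativity lemma. Its proof is
included because we need curves that are complete intersections in a general
fiber.

\begin{lem}\label{lem:negativity}
Let $g:Y\to W$ be a projective birational morphism of normal varieties, with
$Y$ $\Q$-factorial. Let $P\neq0$ be an effective $g$-exceptional divisor, and
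let $H$ be very ample on $Y$. Then there is a component $E$ of $P$ and an
irreducible component $F$ of a general fiber of $E\to g(E)$ such that
$d:=\dim F\geq1$ and
$$
P|_F\cdot(H|_F)^{d-1}<0.
$$
\end{lem}

\begin{proof}
Set $n:=\dim Y$ and $e:=\dim g(\supp P)\leq n-2$. Intersect the pull-backs of
$e$ general hyperplane sections of $W$ with $n-e-2$ general members of $|H|$.
The result is a normal surface $S$ that maps birationally onto its image. It
meets exactly those components $E$ of $P$ for which $\dim g(E)=e$.

The divisor $P|_S$ is effective and non-zero. It is supported on complete
curves that are contracted by $g$. The intersection form on such curves is
negative definite, cf.~\cite[Lem.~3.40]{KM98}. Hence $(P|_S)^2<0$, and
$P\cdot(E\cap S)<0$ for some component $E$ of $P$.

The curve $E\cap S$ is cut out by $n-e-2$ members of $|H|$ on finitely many
general fibers of $E\to g(E)$. These fibers have pure dimension $d=n-e-1$. One
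of their components has the required property.
\end{proof}

\subsection{Proof of Theorem~\ref*{thm:general}: Extension over one contraction}

\begin{prop}\label{prop:onestep}
Let $(Y,\Delta_Y)$ be a $\Q$-factorial dlt pair and
$D:=\lfloor\Delta_Y\rfloor$. Let $g:Y\to W$ be a projective birational morphism
to a normal variety such that $-(K_Y+\Delta_Y)$ is $g$-semiample. Let $\sigma$
be a rational $\J$-form on $(Y,D)$. If the polar divisor $P$ of $\sigma$ is
$g$-exceptional and supported in $D$, then $P=0$.
\end{prop}

\begin{proof}
Suppose that $P\neq0$, and choose $H$, $E$ and $F$ as in
Lemma~\ref{lem:negativity}. Proposition~\ref{prop:leading} gives a projective
log canonical pair $(F,\Theta)$ and a non-zero $\Theta$-bounded tensor with
values in $\sO_Y(rP)|_F$. As $F$ is contained in a fiber of $g$, the divisor
$$
-(K_F+\Theta)\sim_\Q-(K_Y+\Delta_Y)|_F
$$
is semiample. Proposition~\ref{prop:bounded} then gives
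$P|_F\cdot(H|_F)^{d-1}\geq0$. This contradicts the choice of $F$.
\end{proof}

\subsection{Proof of Theorem~\ref*{thm:general}: End of proof}

The statement is local on $Z$. It suffices to show that every section $\sigma$
of $\J(\wt Z,\wt D)$ over $\wt Z\setminus\Exc(\pi)$ has polar divisor zero. Set
$$
Y_0:=\wt Z,\qquad\Delta_0:=\pi_*^{-1}\Delta+\Exc(\pi).
$$
The pair $(Y_0,\Delta_0)$ is dlt, and $\lfloor\Delta_0\rfloor=\wt D$. Summing
over the exceptional prime divisors, we have
$$
K_{Y_0}+\Delta_0=\pi^*(K_Z+\Delta)+\sum_E\bigl(a(E,Z,\Delta)+1\bigr)\cdot E.
$$
The sum is effective because $(Z,\Delta)$ is log canonical.
Fact~\ref{fact:mmp} therefore applies and gives pairs $(Y_i,\Delta_i)$ for
$0\leq i\leq N$.

The map $Y_0\dashrightarrow Y_i$ extracts no divisor. Near the generic point of
any prime divisor of $Y_i$, its inverse is an isomorphism of pairs onto an open
set of $Y_0$. We may thus view $\sigma$ as a rational $\J$-form on
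$(Y_i,\lfloor\Delta_i\rfloor)$. Its polar divisor $P_i$ is the push-forward of
$P_0$. In particular, $P_i$ is exceptional over $Z$ and supported in
$\lfloor\Delta_i\rfloor$. We show that $P_i=0$ by descending induction on $i$.

\subsubsection*{Start of induction}

The divisor $K_{Y_N}+\Delta_N$ is $\Q$-linearly trivial over $Z$.
Proposition~\ref{prop:onestep}, applied to $Y_N\to Z$, gives $P_N=0$.

\subsubsection*{Inductive step}

Assume that $P_{i+1}=0$. If $Y_i\dashrightarrow Y_{i+1}$ is a flip, then it is
an isomorphism in codimension one, so $P_i=0$. Otherwise it is a divisorial
contraction $g:Y_i\to Y_{i+1}$. In this case $P_i$ is $g$-exceptional and
$-(K_{Y_i}+\Delta_i)$ is $g$-ample. Proposition~\ref{prop:onestep} again gives
$P_i=0$.

For $i=0$, this proves Theorem~\ref{thm:general}, and with it
Theorem~\ref{thm:main}.\qed

\section{Sharpness of the results}\label{sec:examples}

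\begin{cor}[Characterization of log canonical pairs]\label{cor:converse}
Let $(Z,\Delta)$ be a pair such that $\Delta$ is reduced and $K_Z+\Delta$ is
$\Q$-Cartier. Let $\pi$ be a log resolution and define $\wt D$ as in
Theorem~\ref{thm:main}. Then $(Z,\Delta)$ is log canonical if and only if
$\pi_*\J(\wt Z,\wt D)$ is reflexive for every jet operation $\J$.
\end{cor}

\begin{proof}
One implication is Theorem~\ref{thm:general}. For the other, set $n:=\dim Z$,
choose $r$ such that $r(K_Z+\Delta)$ is Cartier, and take
$\J(X,D):=\Omega^n_X(\log D)^{\otimes r}$. A local generator of
$\sO_Z\bigl(r(K_Z+\Delta)\bigr)$, viewed as a $\J$-form, has order
$r\bigl(a(E,Z,\Delta)+1\bigr)$ along an exceptional divisor $E$. It extends
only if all these numbers are non-negative.
\end{proof}

In contrast to the results of \cite{KS21} for alternating forms,
Theorem~\ref{thm:general} therefore fails for every rational surface
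singularity that is not log canonical. The next example shows that a hypothesis
on the singularities is needed for Green--Griffiths differentials themselves.

\begin{example}
Let $C$ be a smooth projective curve of genus at least two and $\sL$ an ample
invertible sheaf on $C$. Let $\wt Z$ be the total space of $\sL^{-1}$, and let
$\pi:\wt Z\to Z$ contract the zero section $E$. For $m\gg0$, there is a
non-zero section of $\omega_C^{\otimes m}\otimes\sL^{-1}$. In a coordinate $y$
on $C$ and a fiber coordinate $x$, it defines a jet differential
$$
\sigma=x^{-1}s(y)\,(dy)^m
$$
on $\wt Z\setminus E$. This is not a section of $\sE_{k,m}(\wt Z,E)$ for any
$k$.
\end{example}

The poles in Theorem~\ref{thm:main} cannot be avoided on canonical
singularities. In \cite[Sect.~3]{GKK10} this is shown for the quotient
singularity $\C^2/\pm1$. One might suspect that the local fundamental group is
the only cause. It is not.

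\begin{example}[Poles on a singularity with simply connected link]\label{ex:toric}
Let $Z$ be the affine toric threefold whose cone is generated by
$$
(0,0,1),\quad(1,0,1),\quad(2,3,1),\quad(-1,2,1).
$$
These vectors are the vertices of a convex lattice polygon at height one, whose
edges are primitive. Hence $Z$ has an isolated Gorenstein canonical
singularity. The vectors generate $\mathbb Z^3$, so the smooth locus of $Z$ is
simply connected.

Let $t$ be the character given by the second coordinate. Its vanishing orders
along the four invariant divisors are $0$, $0$, $3$ and $2$. Therefore
$$
\sigma:=t\cdot(d\log t)^2
$$
is regular on the smooth locus of $Z$. The vector $(0,1,1)$ lies in the
interior of the cone and defines an exceptional divisor along which $t$
vanishes to order one. Along this divisor, $\sigma=(dt)^2/t$ has a pole.
\end{example}

\part{GREEN--GRIFFITHS VANISHING ON SINGULAR SPACES}

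\section{Pull-back of jet differentials and proof of Theorem~\ref*{thm:vanishing}}\label{sec:applications}

In this section, $(Z,\Delta)$ is a log canonical pair with $\Delta$ reduced,
and $Z^\circ:=(Z,\Delta)_{\reg}$. Let $\sE^{[k,m]}(Z,\Delta)$ be the reflexive
extension of $\sE_{k,m}(Z^\circ,\Delta)$ to $Z$. Fix a log resolution
$\pi:\wt Z\to Z$ that is a composition of blow-ups with centers over
$(Z,\Delta)_{\sing}$. Then $\pi$ is an isomorphism over $Z^\circ$, and there is
an effective exceptional divisor $G$ such that $-G$ is $\pi$-ample. By
Theorem~\ref{thm:main},
\begin{equation}\tag{$*$}\label{eq:equal}
\sE^{[k,m]}(Z,\Delta)=\pi_*\sE_{k,m}(\wt Z,\wt D).
\end{equation}

\subsection{Pull-back maps}

\begin{cor}[Pull-back of reflexive jet differentials]\label{cor:pullback}
Let $(X,B)$ be an irreducible snc pair with $B$ reduced. Let $f:X\to Z$ be a
morphism with $f(X\setminus B)\subseteq Z^\circ\setminus\Delta$. Then the usual
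pull-back of jet differentials over $X\setminus B$ extends uniquely to a
morphism
$$
f^*\sE^{[k,m]}(Z,\Delta)\to\sE_{k,m}(X,B).
$$
\end{cor}

\begin{proof}
Since $\pi$ is proper, $f$ lifts to a morphism $\wt f:X'\to\wt Z$ on an open
set $X'\subseteq X$ whose complement has codimension at least two. By
assumption, $\wt f^{-1}(\wt D)\subseteq B$. Let $\sigma$ be a local section of
$\sE^{[k,m]}(Z,\Delta)$. By \eqref{eq:equal}, it is a section of
$\sE_{k,m}(\wt Z,\wt D)$, and it pulls back under $\wt f$ to a section of
$\sE_{k,m}(X',B)$. This section extends over $X\setminus X'$ because
$\sE_{k,m}(X,B)$ is locally free. Uniqueness holds because $X\setminus B$ is
dense.
\end{proof}

\begin{cor}[Degree bound for curves]
Assume that $Z$ is projective. Let $\sA$ be invertible, and let $\sigma$ be a
section of $\sE^{[k,m]}(Z,\Delta)\otimes\sA^{-1}$ that is invariant under
reparametrization. Let $f:C\to Z$ be a morphism from a smooth projective curve
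whose image meets $Z^\circ\setminus\Delta$. If $f^*(\sigma)\neq0$, then
$$
\deg f^*\sA\leq m\cdot\Bigl(2g(C)-2+\#f^{-1}\bigl(\Delta\cup(Z,\Delta)_{\sing}\bigr)\Bigr).
$$
\end{cor}

\begin{proof}
Let $B$ be the reduced preimage of $\Delta\cup(Z,\Delta)_{\sing}$. On a curve,
the invariant logarithmic jet differentials of weight $m$ form the sheaf
$\omega_C(B)^{\otimes m}$. By Corollary~\ref{cor:pullback}, $f^*(\sigma)$ is a
non-zero section of $\omega_C(B)^{\otimes m}\otimes f^*\sA^{-1}$.
\end{proof}

\subsection{Proof of Theorem~\ref*{thm:vanishing}}

We reduce to the vanishing theorem for snc pairs, which goes back to
\cite{GG80}.

\begin{fact}[Fundamental vanishing theorem, cf.~\cite{SY97,DL01,CDR20}]\label{fact:vanishing}
Let $(X,D)$ be a projective snc pair with $D$ reduced, and let $\sA'$ be an
ample invertible sheaf. Then every section of
$\sE_{k,m}(X,D)\otimes(\sA')^{-1}$ pulls back to zero under every holomorphic
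map $\C\to X\setminus D$.
\end{fact}

By \eqref{eq:equal} and the projection formula, $\sigma$ extends to a section
$$
\wt\sigma\in H^0\bigl(\wt Z,\ \sE_{k,m}(\wt Z,\wt D)\otimes\pi^*\sA^{-1}\bigr).
$$
Choose $r\gg0$ such that
$\sA':=\pi^*\sA^{\otimes r}\otimes\sO_{\wt Z}(-G)$ is ample. Let $s_G$ be the
canonical section of $\sO_{\wt Z}(G)$. Then
$$
s_G\cdot\wt\sigma^{\,r}\in H^0\bigl(\wt Z,\ \sE_{k,rm}(\wt Z,\wt D)\otimes(\sA')^{-1}\bigr).
$$
Since $\pi$ is an isomorphism over $Z^\circ$, the curve $f$ lifts to a
holomorphic map $\wt f:\C\to\wt Z\setminus\wt D$. By
Fact~\ref{fact:vanishing}, $\wt f^*(s_G\cdot\wt\sigma^{\,r})=0$. The divisor
$G$ is supported in $\wt D$, so $s_G$ vanishes nowhere along $\wt f$. It
follows that $f^*(\sigma)=0$. This completes the proof of
Theorem~\ref{thm:vanishing}.\qed

\end{document}
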